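\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\muhat{{\widehat\mu}}
\def\Sigmahat{{\widehat\Sigma}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imag}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf COUNTING THE SOLUTIONS OF THE BEHRENS-FISHER}
\vspace{2pt}
\centerline{\large\bf LIKELIHOOD EQUATIONS: AN ELEMENTARY PROOF}
\vspace{.55cm}

\begin{quotation}
\small
\noindent {\it Abstract:}
Let two $p$-dimensional normal populations have a common mean and
unrestricted covariance matrices, and let a sample of size greater
than $p$ be drawn from each.  Buot, Ho\c{s}ten, and Richards (2007)
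deduced from a Chern class formula that the likelihood equations
have, almost surely, exactly $2p+1$ complex solutions.  We give a
short proof of their theorem that needs no algebraic geometry.  The
solutions correspond to the roots of one explicit polynomial of
degree $2p+1$, and the intermediate value theorem shows that the
discriminant of this polynomial does not vanish identically.

\vspace{9pt}
\noindent {\it Key words and phrases:}
Behrens-Fisher problem, discriminant, maximum likelihood degree,
simultaneous diagonalization.
\end{quotation}

\section{Introduction}
\label{sec:intro}

Let $X_1,\ldots,X_{N_1}$ and $Y_1,\ldots,Y_{N_2}$ be independent
random samples from $N_p(\mu,\Sigma_1)$ and $N_p(\mu,\Sigma_2)$, where
the vector $\mu \in \R^p$ and the positive definite matrices $\Sigma_1$
and $\Sigma_2$ are unknown.  This is the null model of the
Behrens-Fisher problem.  Its likelihood equations can have several
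solutions, and we are concerned with their number.

For $p=1$, Sugiura and Gupta (1987) showed that the equations amount
to a cubic, whose discriminant was later analyzed by Drton (2008).
For general $p$, the solutions were counted by Buot, Ho\c{s}ten, and
Richards (2007).  Their proof, the only one of which we are aware,
rests on a formula of Catanese, {\it et al.} (2006) for the number of
critical points of a product of powers of generic polynomials; that
formula is obtained in turn from the top Chern class of a sheaf of
logarithmic differential forms.  They then transfer genericity from
the polynomials to the data, evaluate a binomial sum, and appeal to
Gr\"obner bases for the existence of a real solution.

The proof given here replaces all of these steps by a calculation in
one variable.  Every solution lies on a rational curve through the two
sample means, and along that curve the equations become a single
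polynomial equation of degree $2p+1$.  Two things must then be checked:
that no root makes a covariance matrix singular, and that the roots
are almost surely distinct.  Each takes a few lines.

Several of the ingredients have been used before.  The curve is the
familiar family of matrix-weighted averages of two vectors (Chamberlain
and Leamer (1976)), which is also the ridgeline of Ray and Lindsay
(2005).  For the Behrens-Fisher model itself, Belloni and Didier (2008)
maximized the likelihood over the reals by means of a one-parameter
family of convex problems and a spectral decomposition.  Gross, Drton,
and Petrovi\'c (2012) counted the solutions for variance component
models by reduction to one variable and, as we do, excluded a common
root of two polynomials by taking imaginary parts.  The elimination of
the covariance matrices in Section \ref{sec:reduction} follows Buot,
{\it et al.} (2007), but we include its proof and use none of their
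results.  Our contribution is a direct proof of the following theorem.

\begin{thm}
\label{thm:main}
{\rm (Buot, {\it et al.}, 2007)}
If $N_1 > p$ and $N_2 > p$ then, with probability one, the
Behrens-Fisher likelihood equations have exactly $2p+1$ distinct
complex solutions, at least one of which is real.
\end{thm}

\section{Reduction of the likelihood equations}
\label{sec:reduction}

Let $\bar{X}$ and $\bar{Y}$ be the sample means, and let $S_1$ and
$S_2$ be the sample covariance matrices, with divisors $N_1$ and $N_2$.
Since $N_1, N_2 > p$, the pair $(S_1,S_2)$ has a density on the set of
pairs of positive definite matrices, and it is independent of
$\bar{Y}-\bar{X}$, which has a nonsingular normal distribution
(Anderson (2003), Sections 3.3 and 7.2).  The likelihood equations are
\begin{equation}
\label{eq:Sigmas}
\Sigmahat_1 = S_1 + (\bar{X}-\muhat)(\bar{X}-\muhat)', \qquad
\Sigmahat_2 = S_2 + (\bar{Y}-\muhat)(\bar{Y}-\muhat)',
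\end{equation}
and
\begin{equation}
\label{eq:mu}
N_1\Sigmahat_1^{-1}(\bar{X}-\muhat) +
N_2\Sigmahat_2^{-1}(\bar{Y}-\muhat) = 0,
\end{equation}
where a prime denotes transposition without conjugation.  A
{\em complex solution} is thus a vector $\muhat \in \C^p$ for which the
matrices (\ref{eq:Sigmas}) are nonsingular and (\ref{eq:mu}) holds.

By the spectral theorem, applied to $S_1^{-1/2}S_2S_1^{-1/2}$, there is
a real nonsingular matrix $A$, depending only on $S_1$ and $S_2$, such
that
$$
AS_1A' = I_p, \qquad
AS_2A' = \diag(\lambda_1^{-1},\ldots,\lambda_p^{-1}).
$$
Here $\lambda_1 \ge \cdots \ge \lambda_p > 0$ are the roots of
$\det(S_1-\lambda S_2)$.  Put $x = A(\muhat-\bar{X})$ and
$d = A(\bar{Y}-\bar{X})$, and define
$$
D_X = 1+\sum_{i=1}^p x_i^2, \qquad
D_Y = 1+\sum_{i=1}^p \lambda_i(d_i-x_i)^2 .
$$
For a nonsingular matrix $M$ and a vector $v$, we have
$$
\det(M+vv') = (1+v'M^{-1}v)\det M, \qquad
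(M+vv')M^{-1}v = (1+v'M^{-1}v)\,v.
$$
We apply these identities to $A\Sigmahat_1A' = I_p+xx'$ and to
$A\Sigmahat_2A' = AS_2A'+(d-x)(d-x)'$.  By the first, the matrices
(\ref{eq:Sigmas}) are nonsingular precisely when $D_XD_Y \ne 0$.  By
the second, (\ref{eq:mu}) then reads
$-N_1x_i/D_X+N_2\lambda_i(d_i-x_i)/D_Y = 0$ for all $i$.  So we have to
count the vectors $x \in \C^p$ such that
\begin{equation}
\label{eq:system}
D_XD_Y \ne 0, \qquad
N_1D_Y\,x_i = N_2D_X\,\lambda_i(d_i-x_i), \quad i=1,\ldots,p.
\end{equation}

Consider the curve $x(t)$, $t \ne -\lambda_1,\ldots,-\lambda_p$, given by
\begin{equation}
\label{eq:curve}
x_i(t) = \frac{\lambda_id_i}{t+\lambda_i},
\qquad \text{that is,} \qquad
t\,x_i(t) = \lambda_i\big(d_i-x_i(t)\big).
\end{equation}
With $c_i = \lambda_id_i^2$, the values of $D_X$ and $D_Y$ at $x(t)$ are
\begin{equation}
\label{eq:D}
D_X(t) = 1+\sum_{i=1}^p \frac{c_i\lambda_i}{(t+\lambda_i)^2}, \qquad
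D_Y(t) = 1+\sum_{i=1}^p \frac{c_it^2}{(t+\lambda_i)^2}.
\end{equation}
Multiplying $N_2tD_X(t)-N_1D_Y(t)$ by $\prod_j (t+\lambda_j)^2$, we
obtain the polynomial
\begin{equation}
\label{eq:P}
P(t) = (N_2t-N_1)\prod_{j=1}^p (t+\lambda_j)^2
+ t\sum_{i=1}^p c_i(N_2\lambda_i-N_1t)\prod_{j\ne i}(t+\lambda_j)^2 .
\end{equation}
It has degree $2p+1$ and leading coefficient $N_2$, and
\begin{equation}
\label{eq:poles}
P(-\lambda_i) = -(N_1+N_2)\,c_i\lambda_i^2
\prod_{j\ne i}(\lambda_j-\lambda_i)^2 .
\end{equation}

\begin{prop}
\label{prop:reduction}
Suppose that the $\lambda_i$ are distinct and the $d_i$ are nonzero.
Then $t \mapsto x(t)$ is a bijection from the set of complex roots of
$P$ onto the set of solutions of (\ref{eq:system}).
\end{prop}

\begin{proof}
Let $x$ be a solution, and put $t = N_1D_Y/(N_2D_X)$.  By
(\ref{eq:system}), $(t+\lambda_i)x_i = \lambda_id_i \ne 0$.  Hence
$t \ne -\lambda_i$ for all $i$ and $x = x(t)$, and the definition of
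$t$ says that $P(t) = 0$.

Conversely, let $P(t) = 0$.  By (\ref{eq:poles}), $t \ne -\lambda_i$
for all $i$, so $x(t)$ is defined and $N_2tD_X(t) = N_1D_Y(t)$.
Multiplying the second form of (\ref{eq:curve}) by $N_2D_X(t)$ gives
the $p$ equations in (\ref{eq:system}).  It remains to check that
$D_X(t)D_Y(t) \ne 0$.  If $t$ is real then both factors are at least
$1$.  If $t$ is not real and one factor vanishes then, because
$N_2tD_X(t) = N_1D_Y(t)$, so does the other.  This is impossible, for
by (\ref{eq:D}),
\begin{align*}
\Imag\big(tD_X(t)+D_Y(t)\big)
&= \Imag\Big(t+1+\sum_{i=1}^p \frac{c_it}{t+\lambda_i}\Big) \\
&= (\Imag t)\Big(1+\sum_{i=1}^p \frac{c_i\lambda_i}{|t+\lambda_i|^2}\Big)
\ne 0 .
\end{align*}
Finally, the map is injective because $t \mapsto x_1(t)$ is.
\end{proof}

\section{The maximum likelihood degree}
\label{sec:degree}

The number of complex solutions for generic data is known as the
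{\em maximum likelihood degree}.  To show that it is $2p+1$, we need
only prove that the roots of $P$ are almost surely distinct.  We use
two standard facts.  The discriminant of a polynomial of given degree
is a polynomial in the coefficients, and vanishes precisely when there
is a repeated root; and the zero set in $\R^n$ of a nonzero polynomial
has Lebesgue measure zero.

Fix $\lambda_1,\ldots,\lambda_p$, and let $\Delta(c)$ be the
discriminant of (\ref{eq:P}), regarded as a polynomial in
$c = (c_1,\ldots,c_p)$.  To see that $\Delta$ is not the zero polynomial
we may evaluate it wherever we please.  Although data always give
$c_i \ge 0$, it is easiest to take the $c_i$ to be negative.

\begin{lemma}
\label{lem:disc}
If $\lambda_1 > \cdots > \lambda_p > 0$ then $\Delta$ is not
identically zero.
\end{lemma}

\begin{proof}
Choose points
$s_0 < -\lambda_1 < s_1 < \cdots < s_{p-1} < -\lambda_p < s_p = 0$.
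When $c = 0$, (\ref{eq:P}) shows that $P(s_j) < 0$ for all $j$.  By
continuity, this remains true when $c_1 = \cdots = c_p = -\varepsilon$
for a sufficiently small $\varepsilon > 0$.  For that choice of $c$,
(\ref{eq:poles}) gives $P(-\lambda_i) > 0$ for all $i$; also,
$P(t) > 0$ for large $t$.  Thus $P$ changes sign $2p+1$ times, so it
has $2p+1$ distinct roots and $\Delta(c) \ne 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The discriminant of $\lambda \mapsto \det(S_1-\lambda S_2)$ is a
polynomial in the entries of $S_1$ and $S_2$, and it is nonzero at
$S_1 = \diag(1,\ldots,p)$, $S_2 = I_p$.  Hence the $\lambda_i$ are
almost surely distinct.  On that event $A$ is unique up to the signs
of its rows, and the $\lambda_i$ and $c_i$ are continuous functions of
the data.

Now condition on $(S_1,S_2)$.  Then $A$ and the $\lambda_i$ are fixed,
and $d = A(\bar{Y}-\bar{X})$ has a density on $\R^p$.  By Lemma
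\ref{lem:disc},
$$
d_1\cdots d_p\;\Delta(\lambda_1d_1^2,\ldots,\lambda_pd_p^2)
$$
is a nonzero polynomial in $d$, so its value is almost surely nonzero.
Therefore, almost surely, Proposition \ref{prop:reduction} applies and
$P$ has $2p+1$ distinct roots, so there are exactly $2p+1$ solutions.
Being real and of odd degree, $P$ has a real root $t$, and then
$\muhat = \bar{X}+A^{-1}x(t)$ is a real solution.
\end{proof}

\begin{rmk}{\rm
The count is the same if solutions are counted with multiplicity.
Indeed, we pass from (\ref{eq:system}) to $P(t)=0$ by adjoining the
variable $t = N_1D_Y/(N_2D_X)$ and solving for $x$.  These steps
involve division only by $D_X$ and the $t+\lambda_i$, which do not
vanish at any solution, so they preserve multiplicities.  Thus the
hypotheses of Proposition \ref{prop:reduction} are an explicit
sufficient condition for there to be $2p+1$ solutions counted with
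multiplicity, and almost surely every solution is simple.

The method is special to two populations.  Buot, {\it et al.} (2007)
remark that their argument extends to three or more, and we do not
recover that extension.}
\end{rmk}

\section{Real solutions and large samples}
\label{sec:real}

The proof of Theorem \ref{thm:main} is complete, but the curve
(\ref{eq:curve}) has one more use.  Drton (2008), for $p=1$, and Buot,
{\it et al.} (2007), for general $p$, showed that the real solution is
unique in large samples.  We obtain this from an explicit criterion
that does not involve $N_1$ or $N_2$.

\begin{thm}
\label{thm:unique}
Let $S_1$ and $S_2$ be positive definite, and put
$$
T = (\bar{Y}-\bar{X})'(S_1^{-1}+S_2^{-1})(\bar{Y}-\bar{X}).
$$
If $T < 27/8$ then the likelihood equations have exactly one real
solution.  Consequently, under the model of Section \ref{sec:intro},
almost surely there is exactly one real solution for all sufficiently
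large $N_1$ and $N_2$.
\end{thm}

\begin{proof}
At a real solution, $t = N_1D_Y/(N_2D_X)$ is positive, so
$t+\lambda_i \ne 0$.  Hence, with no condition on the $\lambda_i$ or
the $d_i$, the real solutions are the points $x(t)$ for which $t > 0$
and
$$
\phi(t) := \log\frac{tD_X(t)}{D_Y(t)} = \log\frac{N_1}{N_2}.
$$
Put $w_i = t/(t+\lambda_i) \in (0,1)$, so that
$t\,dw_i/dt = w_i(1-w_i)$ and
$$
D_X(t) = 1+\sum_{i=1}^p d_i^2(1-w_i)^2, \qquad
D_Y(t) = 1+\sum_{i=1}^p \lambda_id_i^2w_i^2 .
$$
Both functions are bounded and at least $1$, so $\phi$ maps
$(0,\infty)$ onto $\R$.  Since $w(1-w)^2$ and $w^2(1-w)$ are at most
$4/27$ on $(0,1)$, and $T = \sum_i (1+\lambda_i)d_i^2$, we have
$$
t\,\frac{d\phi}{dt}
= 1-\frac{2}{D_X(t)}\sum_{i=1}^p d_i^2w_i(1-w_i)^2
-\frac{2}{D_Y(t)}\sum_{i=1}^p \lambda_id_i^2w_i^2(1-w_i)
\ge 1-\frac{8T}{27}.
$$
Thus $\phi$ is strictly increasing if $T < 27/8$, which proves the
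first assertion.  The second follows because $T \to 0$ almost surely as
$N_1,N_2 \to \infty$, by the strong law of large numbers.
\end{proof}

\bigskip

\noindent{\large\bf References}
\begin{description}

\item
Anderson, T. W. (2003).  {\it An Introduction to Multivariate
Statistical Analysis}, third edition.  Wiley, New York.

\item
Belloni, A. and Didier, G. (2008).  On the Behrens-Fisher problem: a
globally convergent algorithm and a finite-sample study of the Wald,
LR and LM tests.  {\it Ann. Statist.} {\bf 36}, 2377--2408.

\item
Buot, M.-L. G., Ho\c{s}ten, S., and Richards, D. St. P. (2007).
Counting and locating the solutions of polynomial systems of maximum
likelihood equations, II: The Behrens-Fisher problem.
{\it Statist. Sinica} {\bf 17}, 1343--1354.

\item
Catanese, F., Ho\c{s}ten, S., Khetan, A., and Sturmfels, B. (2006).
The maximum likelihood degree.  {\it Amer. J. Math.} {\bf 128},
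671--697.

\item
Chamberlain, G. and Leamer, E. E. (1976).  Matrix weighted averages
and posterior bounds.  {\it J. Roy. Statist. Soc. Ser. B} {\bf 38},
73--84.

\item
Drton, M. (2008).  Multiple solutions to the likelihood equations in
the Behrens-Fisher problem.  {\it Statist. Probab. Lett.} {\bf 78},
3288--3293.

\item
Gross, E., Drton, M., and Petrovi\'c, S. (2012).  Maximum likelihood
degree of variance component models.  {\it Electron. J. Stat.}
{\bf 6}, 993--1016.

\item
Ray, S. and Lindsay, B. G. (2005).  The topography of multivariate
normal mixtures.  {\it Ann. Statist.} {\bf 33}, 2042--2065.

\item
Sugiura, N. and Gupta, A. K. (1987).  Maximum likelihood estimates
for the Behrens-Fisher problem.  {\it J. Japan Statist. Soc.}
{\bf 17}, 55--60.

\end{description}

\end{document}
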